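# Neutral Higgs CP Violation with Precessing Beams at $\mu^+\mu^-$ Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract:** The CP phase of the Higgs–muon coupling can be read from a production asymmetry with crossed transverse polarizations. In a storage ring the spins precess. The best known procedure then keeps half of the information, and stopping the precession would forfeit the energy calibration. We show that one half is an upper bound for every static ring away from a few special spin tunes. Apart from integer and half-integer tunes, exactly one arrangement keeps all of the information: a quarter turn of the spins about the beam axis per revolution. Two solenoids produce it at any energy, and the asymmetry becomes a difference between even and odd turns. The relative spin phase then depends only on the sum of the two muon energies, which a narrow resonance itself selects. At large beam energy spread $\Delta$ the retained fraction therefore falls no faster than $\Delta^{-0.12}$, compared with $\Delta^{-1}$ in a planar ring. At 125 GeV the information per unit luminosity grows by a factor of 2 to 5.

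---

A muon collider running on a Higgs resonance offers a direct measurement of the CP phase of a second generation Yukawa coupling. A nonzero phase would be a new source of CP violation in the Higgs sector.

Atwood and Soni [1] showed that this phase gives a production asymmetry when the beams are polarized transversely and at right angles (see also [2]). They took the polarizations to be fixed. Grzadkowski, Gunion and Pliszka [3] included spin precession. Their procedure uses one vertical and one horizontal polarization, and it loses half of the information on the CP-odd term. They noted that compensating the precession would recover the loss. For a narrow resonance they excluded this option, because the precession is needed to measure the beam energy [4]. To our knowledge theirs remains the best treatment, and the Higgs factory study [5] regards a fixed angle between the polarizations as impossible.

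In this paper we show that the full asymmetry can be kept while the spins continue to precess. We first bound the sensitivity of a general ring and find all rings which lose nothing. We then construct the one suited to a narrow resonance and show that it is also protected against the beam energy spread, an effect left out in [3].

The hardware involved is well known [6]. Spin rotators and Siberian snakes were proposed for muon colliders in [7] as a way to obtain longitudinal polarization, including a scheme in which the helicity alternates from turn to turn. What is new here is the bound, the classification, the quarter-turn solution and its protection by the resonance. Single-spin asymmetries from Higgs–continuum interference [8] are a complementary probe which we do not treat.

Let the muon coupling of the Higgs boson $\mathcal H$ be proportional to $e^{i\gamma_5\lambda}$. We take $z$ along the $\mu^-$ momentum at the interaction point (IP). Let $\vec a$ and $\vec b$ be the rest frame polarization vectors of the $\mu^-$ and $\mu^+$ beams, each of length at most $P$. Their transverse parts have lengths $a_T$ and $b_T$, and $\zeta$ is the azimuth of $\vec b$ relative to $\vec a$. Neglecting the muon mass, the cross section into a final state $j$, integrated over azimuth, is [3]

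$$
\sigma_j=S_j\left[1-a_zb_z+a_Tb_T\cos(\zeta+2\lambda)\right]+B_j\left[1+a_zb_z+A_j(a_z+b_z)\right]. \tag{1}
$$

Here $S_j$ and $B_j$ are the unpolarized signal and background, and $|A_j|\le1$. The two do not interfere, since they have different $J_z$. The asymmetry of [1] compares $\zeta=-90^\circ$ with $\zeta=+90^\circ$.

We assume that the ring has static magnetic fields and that the spins obey the Thomas–BMT equation [9] on the closed orbit. Each beam has a Gaussian energy distribution of width $\Delta$ about $m_{\mathcal H}/2$, and its initial polarization is independent of energy. Unless stated otherwise, a muon keeps its energy during the store. Crossing number $n=0,1,\dots$ carries a fraction

$$
w_n=(1-q)q^n,\qquad q=e^{-1/N} \tag{2}
$$

of the integrated luminosity $\mathcal L$, where $N$ is the luminosity lifetime in turns. Note that $w_0\le1/N$, $\sum w_nn\le N$ and $\sum w_nn^2\le2N^2$.

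The Fisher information in the event counts is $I=\mathcal L\sum_{n,j}w_n(\partial_\lambda\sigma_j)^2/\sigma_j$. At $\lambda=0$ and to leading order in $P$, as in [3], it is

$$
I=4P^4F\,\mathcal L\sum_j\frac{S_j^2}{S_j+B_j},\qquad
F=\sum_nw_n\langle f_n\rangle^2,\qquad
f_n=\frac{\hat z\cdot(\vec a_n\times\vec b_n)}{P^2}. \tag{3}
$$

The brackets denote the average over the two muon energies, weighted by the Higgs cross section. Always $F\le1$. The idealization of [1] has $F=1$, while the procedure of [3] has $F=1/2$.

Let us first see what a general ring can do. In one revolution the spin of a $\mu^-$ of energy $E$ undergoes a rotation $R(E)$, through an angle $\omega(E)$ about an axis $\vec u$. The spin tune is $\omega/2\pi$.

The Lorentz force equation is unchanged when the charge and the direction of time are both reversed, so a $\mu^+$ of the same energy runs backward along the same orbit. In a magnetic field the BMT precession vector is odd in the charge and even in the velocity. The $\mu^+$ spin therefore retraces the $\mu^-$ spin motion, and

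$$
\vec a_n=R(E_-)^n\,\vec a,\qquad \vec b_n=R(E_+)^{-n}\,\vec b. \tag{4}
$$

Let $d$ be the smallest value of $|\sin(k\omega/2)|$ for $k=1,\dots,4$ and for the energies in the beam, far Gaussian tails being neglected. Then, for any injected polarizations,

$$
F\le\frac12+\frac{3}{2Nd}. \tag{5}
$$

Since $N$ is several hundred, no ring improves appreciably on [3] unless its tune is close to a multiple of $1/3$ or $1/4$.

To prove (5), choose a right-handed basis $\vec e_1,\vec e_2,\vec u$ with $\hat z=\vec u\cos\psi+\vec e_2\sin\psi$ and $\sin\psi\ge0$. Describe $\vec a/P$ by its component $a_\parallel$ along $\vec u$ and by a complex number $a_\perp$ in the $1$–$2$ plane, and do the same for $\vec b/P$. With $\omega_\pm=\omega(E_\pm)$, eqn. (4) gives $f_n=\mathrm{Re}\,(G_n+H_n)$, where

$$
G_n=\sin\psi\left(a_\parallel b_\perp^*e^{in\omega_+}-b_\parallel a_\perp e^{in\omega_-}\right),\qquad
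H_n=i\cos\psi\;a_\perp b_\perp^*e^{in(\omega_-+\omega_+)}. \tag{6}
$$

By the Cauchy–Schwarz inequality, the moduli of the two terms of $G_n$ add up to at most $\sin\psi$. Also $|H_n|\le|\cos\psi|$. Now

$$
f_n^2=\tfrac12\left(|G_n|^2+|H_n|^2\right)+\mathrm{Re}\,(G_n^*H_n)+\tfrac12\mathrm{Re}\,(G_n+H_n)^2. \tag{7}
$$

The first term is at most $1/2$. The others are sums of exponentials $e^{ink\bar\omega}$, with $1\le k\le4$ and $\bar\omega$ between $\omega_-$ and $\omega_+$. The moduli of their coefficients add up to at most $3/2$. For any decreasing positive weights, summation by parts gives

$$
\Big|\sum_nw_ne^{in\phi}\Big|\le\frac{w_0}{|\sin(\phi/2)|}. \tag{8}
$$

Together with $\langle f_n\rangle^2\le\langle f_n^2\rangle$, this proves (5).

We have taken $\vec u$ to be independent of energy, which is exact in a planar ring. If $\vec u(E)$ deviates from a fixed axis by at most an angle $\eta$, then $R(E)^n$ is conjugate to a rotation about the fixed axis by a rotation through at most $\eta$. Thus $f_n$ changes by at most $4\eta$, and $F$ by at most $8\eta$, however many turns are made. The same correction applies to the lower bounds below.

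In a planar ring the energy spread makes matters worse. Here $\omega=2\pi\nu$ with $\nu=E/(90.62\ \mathrm{GeV})$, so $\kappa_0=d\omega/dE=0.0693\ \mathrm{GeV}^{-1}$. The axis is vertical and $H_n=0$.

The resonance acts only on $E_-+E_+$. The difference $E_--E_+$ is independent of this sum and has variance $2\Delta^2$. Averaging over it multiplies both terms of $G_n$ by $\exp(-n^2\kappa_0^2\Delta^2/4)$. We absorb the square of this factor into the weights, use (7) and (8) again, and bound the remaining sum by its first term plus an integral. The result is

$$
F_{\rm planar}\le\frac12\int_0^\infty e^{-v-X^2v^2/2}\,dv+\frac{1+1/d_0}{2N},\qquad X=N\kappa_0\Delta, \tag{9}
$$

where $d_0$ is the least value of $|\sin\omega|$ in the beam. For large $X$ the first term falls as $1/\Delta$.

Let us now ask which rings have $F=1$ for monochromatic beams. There are exactly three possibilities:

1. $R$ is the identity.
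2. $R$ is a half turn about a longitudinal or a transverse axis.
3. $R$ is a quarter turn, in either sense, about the beam axis.

Indeed, $F=1$ means that $\vec a_n$ and $\vec b_n$ have length $P$, are transverse, and are perpendicular to each other for every $n$.

Suppose first that $R$ is a half turn. Then $R\vec a=2(\vec u\cdot\vec a)\vec u-\vec a$, so $(\vec u\cdot\vec a)u_z=0$, and likewise $(\vec u\cdot\vec b)u_z=0$. Either $u_z=0$, or $\vec u$ is perpendicular to both polarizations and hence longitudinal.

Suppose next that $R^2\ne1$. At least one of $\vec a,\vec b$ is off the axis, and it visits three distinct points of a circle perpendicular to $\vec u$. These points lie in the transverse plane, so $\vec u=\pm\hat z$. By (4), $\zeta$ then changes by $\mp2\omega$ per turn. This must be a multiple of $180^\circ$, which leaves only case 3.

Conversely, crossed transverse polarizations remain crossed and transverse in all three cases.

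Case 1 is the compensated ring discussed in [3], and case 2 includes a Siberian snake opposite the IP. In both, the tune is an integer or a half integer, where a turn-by-turn record of the spin has no separate cosine and sine components. Case 3 is the only lossless ring that retains an ordinary precession signal, and we call it the quarter-turn ring. Each spin turns by $90^\circ$ per revolution, in opposite senses for the two beams, so $\zeta$ jumps between $-90^\circ$ and $+90^\circ$.

Such a ring can be built at any energy from a planar ring and two equal solenoids placed symmetrically about the IP. Relative to the orbit, an arc turns the spin about the vertical $y$ axis by $\nu$ times the bending angle. A solenoid turns it about $z$ by

$$
\xi=(1+a_\mu)\,\frac{e}{p}\int B\,dl,
$$

where $a_\mu$ is the muon anomaly and $p$ is the momentum. Let the spin angle be $\theta$ in each of the two arcs adjoining the IP and $2T$ in the far arc, so that $\theta+T=\pi\nu$.

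We use unit quaternions $Y(\phi)=\cos\frac\phi2+\mathbf j\sin\frac\phi2$ and $Z(\phi)=\cos\frac\phi2+\mathbf k\sin\frac\phi2$. Since $Z\mathbf jZ=\mathbf j$ and $Y\mathbf kY=\mathbf k$, one revolution is described by

$$
\begin{aligned}
Q&=Y(\theta)Z(\xi)Y(2T)Z(\xi)Y(\theta)\\
&=(\cos\theta+\mathbf j\sin\theta)(\cos T\cos\xi+\mathbf j\sin T)+\mathbf k\cos T\sin\xi .
\end{aligned} \tag{10}
$$

Let $\nu'$ be the fractional part of $\nu$, and choose

$$
\theta=\arg\left(e^{i\pi\nu'}+\tfrac1{\sqrt2}\right),\qquad t=\pi\nu'-\theta,\qquad
\cos\xi=-\frac{\cos\theta}{\sqrt2\cos t},\qquad \sin\xi=\frac1{\sqrt2\cos t}. \tag{11}
$$

By construction $e^{it}+e^{-i\theta}/\sqrt2$ is real and positive. Hence $\sin t=\sin\theta/\sqrt2\ge0$, $\;2\cos^2t=1+\cos^2\theta$ and $\cos t>0$. Thus $\xi$ exists and no reverse bend is required.

Replacing $T$ by $t$ changes at most the sign of $Q$. The second bracket in (10) then equals $-(\cos\theta-\mathbf j\sin\theta)/\sqrt2$, and $Q=(-1+\mathbf k)/\sqrt2$. This is a rotation through $\omega=270^\circ$ about the beam, as desired.

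We also need the slope $\kappa=d\omega/dE$. If the arcs are achromatic, $\theta$ and $T$ scale as $E$, while $\xi$ scales as $1/E$. The scalar part of $Q$ is $\cos(\omega/2)$. At the point (11) its derivatives with respect to $\theta$, $t$ and $\xi$ are $0$, $-\tan t/\sqrt2$ and $-\cos\theta/\sqrt2$. Therefore

$$
E\kappa=2\,(T\tan t-\xi\cos\theta). \tag{12}
$$

Let us now turn to the asymmetry in this ring. We inject transverse polarizations with $\zeta_0=-90^\circ$ and put $x=E_-+E_+-m_{\mathcal H}$. To first order in the energy offsets, eqn. (4) gives

$$
\zeta_n=-\frac\pi2-n(3\pi+\kappa x). \tag{13}
$$

The individual energies have dropped out. Up to terms of order $\Delta^2/m_{\mathcal H}$, the variable $x$ is just $\sqrt s-m_{\mathcal H}$. Each beam may therefore lose its transverse polarization while the pairs that make a Higgs boson keep their relative orientation.

Reversing both solenoids changes the sign of $\mathbf k$ in (10), and hence the sign of the last term of (13). If the two polarities share the running time equally, the terms odd in $\kappa x$ cancel and (1) becomes

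$$
\sigma_{j,n}=S_j\left[1+(-1)^nP^2\,C(n\kappa)\sin2\lambda\right]+B_j,\qquad C(\tau)=\langle\cos\tau x\rangle. \tag{14}
$$

The asymmetry of [1] is now the difference between even and odd turns of the same bunches, and $F=\sum w_nC(n\kappa)^2$. The small difference in luminosity between successive turns cancels if one injected polarization is reversed in half of the stores.

To bound $C$ we include the width $\Gamma$ and soft initial state radiation. Soft photons do not affect the spins, but they give the line shape a long tail [10]:

$$
L(x)\propto\int_0^\infty\frac{k^{\beta-1}\,dk}{(x-k)^2+\Gamma^2/4},\qquad
\beta=\frac{2\alpha_e}{\pi}\left(\ln\frac{m_{\mathcal H}^2}{m_\mu^2}-1\right). \tag{15}
$$

The average in (14) is taken with $L(x)$ times a Gaussian of width $\Delta_s=\sqrt2\,\Delta$. Writing $K=N|\kappa|$, we find two bounds, both valid for every $\Delta$ and $\Gamma$:

$$
F\ge e^{-2K^2\Delta_s^2}, \tag{16}
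$$

$$
F\ge\frac{(1-\beta)^2}{(1+K\Gamma)\left[1+K(\Delta_s+\Gamma/2)\right]^{2\beta}}. \tag{17}
$$

Without radiation, (17) reads $F\ge1/(1+K\Gamma)$ and does not involve the beam spread at all. With radiation the spread enters only through the power $2\beta\approx0.12$.

To derive these bounds, note that only the even part of $L$ contributes to $C$. Its Fourier transform is proportional to $\ell(v)=|v|^{-\beta}e^{-\Gamma|v|/2}$, and that of the Gaussian is $g(v)=e^{-\Delta_s^2v^2/2}$. Thus

$$
C(\tau)=\frac{\int g(v-\tau)\,\ell(v)\,dv}{\int g(v)\,\ell(v)\,dv}
=\frac{\int g(v)\,\ell(v+\tau)\,dv}{\int g(v)\,\ell(v)\,dv}. \tag{18}
$$

In the first form we symmetrize in $v$ and use

$$
g(v-\tau)+g(v+\tau)=2g(v)g(\tau)\cosh(\Delta_s^2v\tau).
$$

This gives $C(\tau)\ge g(\tau)$, and Jensen's inequality for the sum over $n$ yields (16).

In the second form, for $\tau\ge0$, we use $\ell(v+\tau)\ge\ell(|v|+\tau)$. Define $h(v)=g(v)e^{-\Gamma v/2}$ for $v>0$ and $U=\int_0^\infty h\,dv$. Let a bar denote the mean with density $h/U$. Then

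$$
C(\tau)\ge e^{-\Gamma\tau/2}\;\frac{\overline{(v+\tau)^{-\beta}}}{\overline{v^{-\beta}}}. \tag{19}
$$

Three elementary estimates control this ratio:

1. Integrating $h(v+v')\le h(v)h(v')$ over both variables gives $\bar v\le U$. By convexity the numerator is at least $(U+\tau)^{-\beta}$.
2. The density never exceeds $1/U$, so the denominator is at most $U^{-1}\int_0^Uv^{-\beta}dv=U^{-\beta}/(1-\beta)$.
3. From $\int_0^\infty(-h')\,dv=1$ we get $1/U=\Delta_s^2\bar v+\Gamma/2\le\Delta_s^2U+\Gamma/2$. Hence $1/U\le\Delta_s+\Gamma/2$.

Combining them,

$$
C(\tau)\ge(1-\beta)\,e^{-\Gamma\tau/2}\left[1+\tau(\Delta_s+\Gamma/2)\right]^{-\beta}. \tag{20}
$$

Finally, the weights $w_ne^{-n|\kappa|\Gamma}$ add up to at least $1/(1+K\Gamma)$, and the mean of $n$ under them is at most $N$. Squaring (20) and applying Jensen's inequality once more gives (17).

In the fixed-axis approximation, the bound (16) also survives linear synchrotron motion of matched Gaussian bunches. The phase $n\kappa x$ is then replaced by $\kappa\sum_{k<n}x_k=\kappa(cx_n+y)$, where $y$ is Gaussian and independent of $x_n$. Each $x_k$ has variance $\Delta_s^2$, so $c^2\Delta_s^2+\mathrm{var}\,y\le n^2\Delta_s^2$. The resonance weights only $x_n$. The mean cosine is therefore $C(\kappa c)\,e^{-\kappa^2\mathrm{var}\,y/2}\ge g(n\kappa)$, as before. The bounds (9) and (17) do require the energies to stay constant.

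One may ask whether some other polarization program, even one with active spin control, could extract more from the event counts. For monochromatic beams we can answer this without expanding in $P$.

Let $\Sigma_j$ be the part of (1) which is independent of $\zeta$, and let $r_j=S_ja_Tb_T/\Sigma_j$. Since $a_Tb_T+|a_zb_z|\le P^2$ and $\Sigma_j\ge S_j(1-|a_zb_z|)$, we have $r_j\le P^2$. With $\phi=\zeta+2\lambda$, the information per unit luminosity in channel $j$ is

$$
\frac{4S_j^2a_T^2b_T^2}{\Sigma_j}\,\frac{\sin^2\phi}{1+r_j\cos\phi}
\;\le\;\frac{4S_j^2a_T^2b_T^2}{\Sigma_j}\,\frac{2}{1+\sqrt{1-P^4}}, \tag{21}
$$

where we have maximized over $\phi$. The quarter-turn ring conserves $a_z$, $b_z$, $a_T$ and $b_T$, and it can hold $\phi=\pm90^\circ$. It thus attains the first factor on the right, for the best choice of these four quantities. No program can exceed it by more than the second factor, which is $1.0004$ at $P=0.2$.

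Because $a_z$ and $b_z$ are conserved, this ring can even surpass the idealized configuration of [1] when the background is chiral. Take $P=1$, $S\ll B$ and $a_z=b_z=-c$. The inverse of the information is then proportional to

$$
\frac{1+A}{(1+c)^2}+\frac{1-A}{(1-c)^2}.
$$

Minimizing over $c$ improves on $c=0$ by the factor

$$
\frac{8}{\left[(1+A)^{1/3}+(1-A)^{1/3}\right]^3}. \tag{22}
$$

This is $2.2$ for $|A|=0.98$ and tends to $4$ as $|A|\to1$, so it is relevant to $W$ pair backgrounds. The gain is negligible at $P=0.2$, and we do not use it below.

For numerical illustration we take $m_{\mathcal H}=125.2$ GeV, $\Gamma=4.1$ MeV and the 300 m ring of [5]. Then $N=650$, $\nu=0.6908$ and $\beta=0.061$. Eqns. (11) and (12) give

$$
\theta=80.2^\circ,\qquad t=44.2^\circ,\qquad \xi=99.7^\circ,\qquad E\kappa=0.90. \tag{23}
$$

Each solenoid needs $\int B\,dl=363$ T m and sits $116^\circ$ of bend from the IP. Differentiating the $\mathbf j$ component of (10) gives $\eta\approx0.6\,|\delta E|/E$. The table shows our bounds for three beam spreads considered for Higgs factories [11], rounded to allow for this tilt.

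| $\Delta/E$ | Planar ring, eqn. (9) | Quarter-turn ring, eqns. (16), (17) | Ratio of bounds |
|---|---|---|---|
| 0.003% | $F\le0.499$ | $F\ge0.998$ | 2.0 |
| 0.01% | $F\le0.469$ | $F\ge0.985$ | 2.1 |
| 0.12% | $F\le0.151$ | $F\ge0.77$ | 5.1 |

In the last row, an RF system [12] could bring the planar value back toward $1/2$, which is still below the quarter-turn bound.

For $\Delta/E=0.003\%$, Ref. [10] gives $S=12$ pb and $B=20$ pb for $b\bar b$, and $S=4.6$ pb and $B=0.05$ pb for $WW^*$. The sum in (3) is then $9.05$ pb. We take $P=0.2$ and the initial luminosity of [5], which is $0.17\ \mathrm{fb}^{-1}$ per year. Following [1], the number of years needed for a $3\sigma$ signal at $\lambda=\pi/4$ is

$$
y^{(3\sigma)}=\frac{9}{P^4F\,(9.05\ \mathrm{pb})(0.17\ \mathrm{fb}^{-1})}\approx\frac{3.7}{F}. \tag{24}
$$

It falls from $7.3$ in a planar ring to $3.7$. With $20\ \mathrm{fb}^{-1}$, the statistical error on $\lambda$ falls from $2.4^\circ$ to $1.7^\circ$. Solenoids of 20 T would lengthen the ring by 12%, with a corresponding loss of luminosity. The net gain at the narrowest spread is then a factor of $1.8$ in running time.

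The energy measurement remains available. The decay electrons record the longitudinal polarization in the arcs [4]. Just before the first solenoid this is $\sin\theta=0.99$ times the radial polarization at the IP, up to a sign. Successive turns therefore display the two transverse components in alternation, so $\zeta$ and the tune are both measured during the store.

The tune slope is $0.21$ times that of a planar ring. On the other hand, the whole polarization $P=0.2$ precesses, compared with the $0.05$ reserved for calibration in [3]. The product of amplitude and slope is thus about 80% of theirs.

The tune also depends on the solenoids, through $\delta\omega=2\xi\cos\theta\,(\delta\xi/\xi)=0.59\,\delta\xi/\xi$. Their fields must be monitored to the relative precision wanted for the energy, and the absolute scale can be fixed with them switched off. The requirement from the asymmetry itself is milder. An offset $\delta\omega$ leaves $F\ge1-8N^2\delta\omega^2$ for monochromatic beams, so a setting error of $10^{-4}$ costs about 1%.

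These numbers are evaluations of the formulae above, not the result of a lattice design or a simulation. As in [3], betatron motion, beam–beam effects and the detector solenoid are omitted. A machine study would have to include them and correct the optical coupling caused by the new solenoids. For a broad resonance, with $K\Gamma\gg1$, the protection (17) is lost, and a snake with an energy-independent rotation is the natural choice.

To summarize, the loss of one half in the CP-odd production asymmetry is unavoidable for a generic static ring, but it disappears when the spins make a quarter turn about the beam axis per revolution. Two solenoids achieve this while leaving a precession signal for the energy measurement. For narrow beams with $P=0.2$, the resulting even–odd asymmetry is essentially the best possible counting measurement of the muon Yukawa phase. For wide beams, the narrow resonance itself preserves most of the signal.
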